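\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}

\title[Real realizations of minimally rigid graphs]{The maximal number of real realizations of a minimally rigid graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

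\begin{document}

\begin{abstract}
A minimally rigid graph with general edge lengths has finitely many realizations in $\R^d$, up to isometries. We show that, for large $d$ and $n\to\infty$, the largest possible number of real realizations of such a graph on $n$ vertices lies between $(0.949\,b_d)^n$ and $((1+o_d(1))\,b_d)^n$, where $b_d=2^{d+1}/\sqrt{\pi d}$. The upper bound also holds for complex realizations, so in high dimension the real and the complex growth rates differ by at most about five percent. For the lower bound we degenerate the distance equations until their real solutions can be read off from the plays of a combinatorial game.
\end{abstract}
\maketitle

\section*{Introduction}

A point of $\R^d$ whose distances from $d$ general points are prescribed has two possible positions over the complex numbers. Depending on the distances, both are real or neither is. If we attach $n$ such points to a rigid base and choose the distances well, we obtain a framework with $2^n$ real realizations. Graphs that cannot be assembled one vertex at a time may have many more complex realizations. However, we then have only about $dn$ lengths with which to make exponentially many solutions real at once. This paper is about the following problem:
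\begin{quote}
\emph{How many realizations in $\R^d$, up to isometries, can a minimally rigid graph with $n$ vertices have?}
\end{quote}
We write $r_d(n)$ for this maximum and $c_d(n)$ for its complex counterpart.

\subsection*{Historical notes}
Whether the complex assembly modes of a mechanism can all be real is an old question in kinematics. For the Stewart--Gough platform, Dietmaier~\cite{Die} found by a numerical search an instance with $40$ real modes. For graphs, the study of $r_d(n)$ was begun by Borcea and Streinu~\cite{BS}. They derived an upper bound of order roughly $2^{dn}$ from the degree of the Cayley--Menger variety, and lower bounds by gluing copies of a small framework. Jackson and Owen~\cite{JO} showed that for some graphs no general choice of lengths makes all realizations real.

\subsection*{State of the art}
In the plane, the number of complex realizations of a given graph is computed by the tropical recursion of Capco, Gallet, Grasegger, Koutschan, Lubbes and Schicho~\cite{CGGKLS}. Computations of this kind, combined with gluing, give lower bounds for $c_d(n)$ in small dimensions~\cite{GKT,Gra}; see~\cite{DNS} for recent structural results in arbitrary dimension. Bartzos, Emiris and Schicho~\cite{BES} expressed the multihomogeneous B\'ezout bound as a count of orientations, and this was used to lower the base $2^d$ of the upper bound~\cite{BEV,BET}.

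Much less is known over the reals. Bartzos, Emiris, Legersk\'y and Tsigaridas~\cite{BELT} optimized the lengths of small graphs numerically, and obtained lower bounds with base about $2.38$ in the plane and between $2.6$ and $2.7$ in space. We know of no published lower bound for $r_d(n)$ whose base grows exponentially with~$d$.

\subsection*{Our contribution}
Our main result (Theorem~\ref{thm:main}) states that there is an absolute constant $C$ such that, for every sufficiently large $d$ and all $n\ge n_0(d)$,
\[
 \Bigl(0.949\cdot\frac{2^{d+1}}{\sqrt{\pi d}}\Bigr)^{n}\;\le\; r_d(n)\;\le\; c_d(n)\;\le\;\Bigl(d^{C/d}\cdot\frac{2^{d+1}}{\sqrt{\pi d}}\Bigr)^{n}.
\]
Since $d^{C/d}\to1$, this determines the growth rate in the problem of Borcea and Streinu, in high dimension, up to a factor of $1.06$. We do not close the remaining gap, and we claim no new bound in the plane or in three-dimensional space.

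The lower bound is the main part of the work. The idea is to make each edge equation close to a product of two linear forms, one for each endpoint. Then each edge offers a binary choice, and suitable sequences of choices lead to real solutions. This is in the spirit of patchworking and of other degeneration methods in real enumerative geometry~\cite{Stu,Sot}. The obstacle is that a distance equation has only one free coefficient. We overcome it in three steps.

First, we view the two sides of a bipartite graph as points and as spheres. Both move on quadrics, and we degenerate the two quadrics simultaneously to pairs of real hyperplanes. The familiar passage to points and hyperplanes~\cite{EJNSTW} loses one of the four components, and with it a factor of two for every point. Our limit keeps all four. Second, we create free coefficients by giving each vertex its own coordinate system. The coordinate changes must be consistent around cycles. They lie in a solvable group, so a F\o lner set makes them consistent on almost all edges. Third, we order the edges so that a vertex which has almost run out of degrees of freedom meets only vertices which have used few of theirs. This keeps the edge equations from vanishing identically.

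\subsection*{Structure of the paper}
Section~\ref{sec:graphs} states the problem precisely and reduces it to systems of incidences. Section~\ref{sec:game} introduces the game and shows that its plays give real solutions. Section~\ref{sec:strategies} bounds the number of plays from below by an entropy, which we evaluate in Section~\ref{sec:bound}. The upper bound is proved in Appendix~\ref{sec:upper}.

\section{Minimally rigid graphs}\label{sec:graphs}

Throughout, $d\ge2$ and $K=\binom{d+1}{2}$. A solution of a system with as many equations as unknowns is \emph{regular} if the Jacobian matrix is invertible there. By the implicit function theorem, regular real solutions survive small real perturbations of the system.

\begin{definition}
Let $G$ be a simple graph with $n\ge d+1$ vertices and edge set $E$. Let $f_G\colon(\R^d)^n\to\R^E$ send a \emph{realization} $p$ to its squared edge lengths $\|p_u-p_v\|^2$. The graph is \emph{minimally $d$-rigid} if $|E|=dn-K$ and the differential of $f_G$ is surjective at some point.

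For such a graph, $r_d(G)$ is the largest $r$ such that all fibers of $f_G$ over some nonempty open subset of $\R^E$ contain $r$ pairwise non-congruent realizations. A general fiber of the complexified map is a finite union of $K$-dimensional orbits of the complex isometry group, and $c_d(G)$ is their number. We let $r_d(n)$ and $c_d(n)$ be the maxima over all minimally $d$-rigid graphs with $n$ vertices, and set
\[
 \omega_d:=\liminf_{n\to\infty} r_d(n)^{1/n}.
\]
\end{definition}

Real realizations in the same complex orbit have the same pairwise distances and are therefore congruent. Hence $r_d(n)\le c_d(n)$. Counting up to direct isometries, as in~\cite{CGGKLS}, doubles both numbers and does not affect growth rates.

An \emph{anchored framework} is a simple graph with $m\ge1$ free vertices, further vertices called \emph{anchors} with fixed positions in $\R^d$, and $dm$ edges of prescribed lengths, each having at least one free endpoint. The next lemma is a version of the fan construction of~\cite{BS,GKT}. It shows that anchors cost nothing.

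\begin{lemma}\label{lem:fan}
If the edge equations of an anchored framework with $m$ free vertices have $R\ge1$ regular real solutions, then $\omega_d\ge R^{1/m}$.
\end{lemma}
\begin{proof}
Perturb the anchors into general position, and let $k\ge d+1$ be at least their number. Given a large $n$, take $j=\lfloor (n-k)/m\rfloor$ copies of the framework that share their anchors. Add anchors in general position until there are $n$ vertices. Join the first $d+1$ anchors to each other, and every further anchor to the first $d$. The resulting graph $G$ has $dn-K$ edges.

Choosing a solution for each copy gives $R^j$ realizations with the same edge lengths. They are pairwise non-congruent, because they agree on $d+1$ affinely independent points. At each of them the Jacobian of $f_G$ is block triangular with surjective diagonal blocks. So $G$ is minimally $d$-rigid, and the $R^j$ realizations persist for all nearby lengths.
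\end{proof}

\begin{notation}
We use coordinates $x=(x_0:\dots:x_d:x_\infty)$ and $y=(y_0:\dots:y_d:y_\infty)$ on two copies of the real projective space $\p^{d+1}$. We set $e_\infty=(0:\dots:0:1)$ and
\[
 \langle x,y\rangle=\sum_{i=0}^d x_iy_i+x_\infty y_\infty,\qquad
 \X=\{x_0x_\infty=0\},\qquad \Y=\{y_\infty^2=y_d^2\}.
\]
\end{notation}

\begin{definition}
An \emph{incidence system} is a simple bipartite graph with sides $U$ and $V$, consisting of $m\ge1$ free vertices and some anchors, and having $dm$ edges, each with at least one free endpoint. Anchors in $U$ carry fixed points of $\X$, and anchors in $V$ carry fixed points of $\Y$. The unknowns are points $x_u$ and $y_v$ of $\p^{d+1}$ for the free vertices $u\in U$ and $v\in V$. The $(d+1)m$ equations are $x_u\in\X$ and $y_v\in\Y$ for the free vertices, and $\langle x_u,y_v\rangle=0$ for the edges $uv$. A solution is \emph{proper} if it is real and regular, and no unknown $x_u$ equals~$e_\infty$.
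\end{definition}

\begin{lemma}\label{lem:incidence}
If an incidence system with $m$ free vertices has $R\ge1$ proper solutions, then $\omega_d\ge R^{1/m}$.
\end{lemma}
\begin{proof}
The quadrics
\begin{align*}
 \X^\delta&\colon\quad x_0x_\infty=\delta\,(x_1^2+\dots+x_{d-1}^2)+\delta^3x_d^2,\\
 \Y^\delta&\colon\quad y_\infty^2+4\delta^3y_0y_\infty=\delta^2(y_1^2+\dots+y_{d-1}^2)+y_d^2
\end{align*}
specialize to $\X$ and $\Y$ at $\delta=0$. For $\delta>0$ the maps
\begin{align*}
 x(p)&=\bigl(\delta^3:\delta p_1:\dots:\delta p_{d-1}:p_d:\|p\|^2\bigr),\\
 y(q)&=\bigl(\delta^{-3}(\|q\|^2-\tfrac14):-2\delta^{-1}q_1:\dots:-2\delta^{-1}q_{d-1}:-2q_d:1\bigr)
\end{align*}
are diffeomorphisms from $\R^d$ onto $\X^\delta\setminus\{e_\infty\}$ and $\Y^\delta\setminus\{y_\infty=0\}$, respectively. They satisfy
\[
 \langle x(p),y(q)\rangle=\|p-q\|^2-\tfrac14 .
\]

After a small perturbation, the anchors are smooth points of $\X\setminus\{e_\infty\}$ or of $\Y$. They can then be moved continuously with $\delta$ so as to stay on $\X^\delta$ or $\Y^\delta$. The $R$ solutions persist for small $\delta>0$. The points $y_v$ of a regular solution are smooth points of $\Y$, so they have $y_\infty\ne0$. Hence all points involved lie in the images of the two maps. We obtain an anchored framework, with all edges of length $\frac12$, that has $R$ regular real solutions. Lemma~\ref{lem:fan} applies.
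\end{proof}

\section{Schedules and their equations}\label{sec:game}

In this section we replace the form $\langle x,y\rangle$ by forms whose monomials have very different sizes. We first describe real solutions of the resulting systems combinatorially. Then we give a condition under which such a system is an incidence system in other coordinates.

\begin{notation}
Put $x_\pm=x_d\pm x_\infty$. Each of $\X$ and $\Y$ has two components isomorphic to $\p^d$, on which we fix the following coordinates:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
 \text{component} & \text{ordinary coordinates} & \text{special coordinates}\\[2pt]
 \X_1=\{x_\infty=0\} & x_1,\dots,x_{d-1} & x_0,\ x_+\\
 \X_2=\{x_0=0\} & x_1,\dots,x_{d-1} & x_+,\ x_-\\
 \Y_\pm=\{y_\infty=\pm y_d\} & y_1,\dots,y_{d-1} & y_0,\ y_d .
\end{array}
\]
For a sign $\sigma$ let $(\xi^\sigma_0,\dots,\xi^\sigma_d)=(x_0,\dots,x_{d-1},x_\sigma)$. On $\X_1$ we have $x_-=x_+$. Thus on either component of $\X$ each $\xi_i^\sigma$ is zero or one of the coordinates, and for fixed $\sigma$ no coordinate occurs twice.
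\end{notation}

Let $\Delta=\{(i,j):0\le i\le j\le d\}$. For a total order $\prec$ on $\Delta$, let $\rk(i,j)\in\{1,\dots,|\Delta|\}$ be the position of $(i,j)$, and define
\[
 F_{\prec,\eps}(x,y)=\sum_{(i,j)\in\Delta}\eps^{\rk(i,j)}x_iy_j+\eps^{\rk(d,d)}x_\infty y_\infty .
\]
On $\X\times\Y_\sigma$ this equals $\sum_{\Delta}\eps^{\rk(i,j)}\xi_i^\sigma y_j$.

\begin{definition}
A \emph{state} is one of the four components together with a subset of its coordinates that contains at least one ordinary coordinate. The coordinates in the subset are \emph{alive}, and the others are \emph{dead}. A \emph{deletion} passes from a state to another state by removing one alive coordinate.

Let $I$ be a state on $\X$ and $J$ a state on $\Y_\sigma$. A pair $(i,j)\in\Delta$ is \emph{available} if $\xi_i^\sigma$ is alive in $I$ and $y_j$ is alive in $J$. Suppose that $(i,j)$ is the first available pair for an order $\prec$. A \emph{legal move} for $\prec$ is the deletion of $\xi_i^\sigma$ from $I$, or of $y_j$ from $J$, provided that some pair is still available afterwards.
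\end{definition}

\begin{example}
Let $d=4$. Let $x_1,x_3,x_-$ be alive on $\X_2$, and $y_0,y_2,y_3,y_4$ on $\Y_+$. The available pairs are $(1,2)$, $(1,3)$, $(1,4)$, $(3,3)$ and $(3,4)$. Suppose that $(3,3)$ comes first. When the dead coordinates are set to zero, the equation $F_{\prec,\eps}=0$ reads $x_3y_3=O(\eps)$. Its two branches correspond to the two legal moves, which delete $x_3$ or~$y_3$.
\end{example}

\begin{definition}
A \emph{schedule} consists of finite vertex sets $U$ and $V$ and a finite sequence of \emph{rounds}. A round is a set of edges and pins in which every vertex occurs at most once. An \emph{edge} joins some $u\in U$ to some $v\in V$ and carries an order on $\Delta$. A \emph{pin} is attached to one vertex and carries the name of a coordinate: one of $x_0,\dots,x_{d-1},x_+,x_-$ for a vertex in $U$, and one of $y_0,\dots,y_d$ for a vertex in~$V$.

A \emph{play} starts by choosing a component of $\X$ for each $u\in U$ and of $\Y$ for each $v\in V$, with all coordinates alive. It then goes through the rounds, making a legal move on each edge and deleting the named coordinate, which must be alive, at each pin. At the end every vertex must have exactly one alive coordinate.
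\end{definition}

A schedule with $m$ vertices that has a play contains exactly $dm$ edges and pins. We attach to it a system of equations, with one parameter $\eps_\tau$ for each round $\tau$. It consists of $x_u\in\X$ for $u\in U$, of $y_v\in\Y$ for $v\in V$, and of the following equations for round $\tau$:
\begin{itemize}
\item $F_{\prec,\eps_\tau}(x_u,y_v)=0$ for each edge $uv$ with order $\prec$;
\item $c+\eps_\tau\sum c'=0$ for each pin with coordinate $c$, where $c'$ runs over the ordinary coordinates of that vertex other than $c$.
\end{itemize}

\begin{lemma}\label{lem:lifting}
If a schedule has $R\ge1$ plays, then for suitable positive values of the parameters its system has at least $R$ regular real solutions in which all ordinary coordinates are nonzero.
\end{lemma}
\begin{proof}
Let $\bI$ assign a state to every vertex. Let $P(\bI)$ be the product of the linear subspaces of the chosen components on which the dead coordinates vanish. Let $O(\bI)\subseteq P(\bI)$ be the open set where all alive coordinates are nonzero, and where $x_+\ne x_-$ at every vertex on $\X_2$ for which both are alive. Let $N_\tau(\bI)$ be the number of ways to finish a play from $\bI$, starting with round $\tau$. We prove the following claim by descending induction on~$\tau$.

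\emph{The parameters of the rounds $\ge\tau$ can be chosen so that, for every $\bI$, the equations of these rounds, restricted to $P(\bI)$, have at least $N_\tau(\bI)$ regular solutions in $O(\bI)$.}

After the last round, $N_\tau(\bI)$ is $1$ if $P(\bI)$ is a point and $0$ otherwise, so the claim holds. Suppose that the parameters of the rounds $>\tau$ have been chosen. Write $\eps=\eps_\tau$ and fix $\bI$ with $N_\tau(\bI)>0$. Restrict the equations of round $\tau$ to $P(\bI)$ and divide each by the lowest power of $\eps$ that occurs in it. At $\eps=0$, the equation of an edge becomes the product of the two coordinates of its first available pair, and the equation of a pin becomes its coordinate.

Let $\bI'$ be an outcome of round $\tau$, and let $z\in O(\bI')$ be one of the solutions given by induction. Near $z$, each equation of round $\tau$ at $\eps=0$ is a nonvanishing function times the coordinate that it deletes. So these equations cut out $P(\bI')$ transversally in $P(\bI)$, and $z$ is a regular solution of all equations of the rounds $\ge\tau$ at $\eps=0$. It extends to a regular real solution $z(\eps)$ for small $\eps$. The sets $O(\bI')$ are pairwise disjoint, so we obtain $\sum_{\bI'}N_{\tau+1}(\bI')=N_\tau(\bI)$ distinct solutions.

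It remains to show that $z(\eps)\in O(\bI)$ for small $\eps>0$. Coordinates that are alive in $\bI'$ remain nonzero. Let $c$ be a coordinate deleted by an edge. The terms of the edge equation that do not contain $c$ correspond to the pairs that are available after the move. There is at least one such term, they carry distinct powers of $\eps$, and their monomials are nonzero at $z$. Hence their sum is nonzero at $z(\eps)$, which forces $c\ne0$.

Now let $c$ be deleted by a pin. We need the sum $\sum c'$ in its equation to be nonzero at $z$. To ensure this, we strengthen the definition of $O(\bI)$ by requiring that, at each vertex, no nonempty set of alive ordinary coordinates has sum zero. Every state has an alive ordinary coordinate, so $\sum c'\ne0$ at $z$, and again $c\ne0$ at $z(\eps)$. The new requirement holds trivially after the last round. It passes from $z$ to $z(\eps)$, as does the condition $x_+\ne x_-$, because each vertex gains at most one alive coordinate, and this coordinate is nonzero and tends to zero with $\eps$. There are finitely many $\bI$, so one value of $\eps$ works for all of them. This proves the claim.

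Apply the claim to $\tau=1$ and to all initial assignments. The solutions obtained have $x_0\ne0$ on $\X_1$, $x_\infty=(x_+-x_-)/2\ne0$ on $\X_2$, and $y_d\ne0$ on $\Y_\pm$. Each of their points therefore lies on only one component. So the solutions are distinct, and they are regular for the system that includes the equations of $\X$ and $\Y$.
\end{proof}

Let $\B$ be the group of invertible linear maps $g$ of the form
\[
 (gx)_j=\sum_{i=0}^{j}g_{ij}x_i\quad(0\le j\le d),\qquad (gx)_\infty=g_{dd}\,x_\infty .
\]
It is solvable, being triangular. Its elements preserve $\X$ and $e_\infty$. Their transposes multiply $y_d$ and $y_\infty$ by the same number, so they preserve $\Y$. We have
\[
 F_{\prec,\eps}(x,y)=\langle g_\prec(\eps)x,y\rangle,
\]
where $g_\prec(\eps)\in\B$ has the entries $g_{ij}=\eps^{\rk(i,j)}$.

\begin{definition}
Regard the $\eps_\tau$ as indeterminates, and let $\Gamma$ be the solvable group generated by all matrices $g_\prec(\eps_\tau)$. A schedule is \emph{flat} if its vertices $w$ can be given \emph{frames} $\varphi_w\in\Gamma$ such that $\varphi_v=g_\prec(\eps_\tau)\varphi_u$ whenever $u\in U$ and $v\in V$ are joined in round $\tau$ by an edge with order $\prec$.
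\end{definition}

\begin{proposition}\label{prop:flat}
If a flat schedule with $m\ge1$ vertices has $R\ge1$ plays, then $\omega_d\ge R^{1/m}$.
\end{proposition}
\begin{proof}
Generators from different rounds are different, so no two vertices are joined twice. The entries of the frames are Laurent polynomials, and we substitute the values of the parameters given by Lemma~\ref{lem:lifting}. Change variables by $x_u=\varphi_ux'_u$ and $y_v=(\varphi_v^{T})^{-1}y'_v$. This preserves $\X$, $\Y$ and $e_\infty$, and turns every edge equation into $\langle x'_u,y'_v\rangle=0$.

The equation of a pin at $u\in U$ has the form $\langle x_u,b\rangle=0$ with $b\in\Y$. The equation of a pin at $v\in V$ has the form $\langle a,y_v\rangle=0$ with $a\in\X_1$. These forms are preserved by the change of variables, so each pin can be replaced by an edge to a new anchor. We get an incidence system with $R$ proper solutions, and Lemma~\ref{lem:incidence} applies.
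\end{proof}

\section{Strategies and entropy}\label{sec:strategies}

We now construct flat schedules with many plays. Each vertex takes part in $2d$ rounds, which we call its \emph{turns}. We prescribe the statistics of the states at each turn and count the plays that follow them. The count is a round-by-round version of the method of types for random graph covers, see~\cite{Von}. We write $H$ for Shannon entropy, with natural logarithms, and $h$ for the binary entropy function.

\begin{notation}
Fix an even number $s$ with $0\le s<2d$, and put $D=2d-s$. For $1\le t\le 2d$ let
\[
 \bar t=t\quad\text{if } t\le s,\qquad \bar t=2d+s+1-t\quad\text{if } t>s .
\]
A vertex at its turn $t$ will meet a vertex at its turn $\bar t$. So, after an opening of $s$ turns, early turns are paired with late ones.
\end{notation}

\begin{definition}\label{def:strategy}
A \emph{strategy} consists of the following data, with all probabilities rational.
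\begin{itemize}
\item Distributions $\mu_t$ of states on $\X$ and $\nu_t$ of states on $\Y$, for $1\le t\le 2d+1$. For $t=1$ all coordinates are alive, and for $t=2d+1$ exactly one is.
\item For each $1\le t\le2d$, a random tuple $(\prec,I,I',J,J')$. Here $\prec$ is an order on $\Delta$, and $I,I',J,J'$ have the distributions $\mu_t,\mu_{t+1},\nu_{\bar t},\nu_{\bar t+1}$. The pair $(I',J')$ arises from $(I,J)$ by a single deletion.
\end{itemize}
The \emph{record} $Z$ of a tuple is blank if the deletion is a legal move for $\prec$. Otherwise it is the name of the deleted coordinate. With the tuple of turn $t$ we set
\[
 \eta_t=H(I,I',J,J'\mid{\prec})-H(I)-H(J)-H(Z).
\]
The \emph{entropy} of the strategy is $\eta=H(\mu_1)+H(\nu_1)+\sum_{t=1}^{2d}\eta_t$.
\end{definition}

\begin{theorem}\label{thm:entropy}
If there is a strategy of entropy $\eta$, then $\omega_d\ge e^{\eta/2}$.
\end{theorem}
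\begin{proof}
Fix an even number $L$ and a number $\delta>0$. Implied constants in this proof depend only on the strategy.

\emph{The rounds.} The vertices are arranged in layers $1,\dots,L$. Even layers belong to $U$ and odd layers to $V$. First, for each $b\le L/2$, there are $s$ rounds between the layers $2b-1$ and $2b$. Then there is one round for each pair of integers $b<b'$ such that $b'-b$ is odd, $b'-b<D$, and at least one of $b,b'$ lies in $[1,L]$. These rounds are taken in order of increasing $b+b'$, with ties broken arbitrarily.

After the opening, layer $b$ meets the layers $b-D+1,b-D+3,\dots,b+D-1$ in this order. Its meeting with $b'$ is its turn $s+(b'-b+D+1)/2$. So in every round the turns of the two sides are $t$ and $\bar t$ for some $t$. The \emph{type} of the round is the turn of its even layer. Each type occurs $L/2+O(1)$ times.

\emph{The vertices.} Solvable groups are amenable. By F\o lner's criterion~\cite{Fol}, there is a finite nonempty set $\Phi\subset\Gamma$ such that $|\Phi\setminus g^{-1}\Phi|\le\delta|\Phi|$ for each generator $g=g_\prec(\eps_\tau)$. Extend the map $\varphi\mapsto g\varphi$ from $\Phi\cap g^{-1}\Phi$ to a permutation $\pi_g$ of $\Phi$.

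Let $N$ be a large common multiple of the denominators of all probabilities in the strategy. Each layer consists of one \emph{cell} of $N$ vertices for each $\varphi\in\Phi$, and these vertices have frame $\varphi$. There are $m=L|\Phi|N$ vertices in total. When a round involves a layer outside $[1,L]$, we supply temporary cells for this round only. Their vertices have fixed states, with the empirical distribution $\mu_t$ or $\nu_{\bar t}$ that the round requires.

\emph{The edges.} A \emph{history} is a choice of initial states together with one deletion, legal or not, for each edge constructed so far. We construct the edges round by round. We keep only those histories in which each cell has, before each turn $t$ and at the end, exactly the prescribed empirical distribution $\mu_t$ or $\nu_t$ of states. By Stirling's formula, the initial number of histories is
\[
 \exp\Bigl(\frac m2\Bigl(H(\mu_1)+H(\nu_1)+O\Bigl(\frac{\log N}{N}\Bigr)\Bigr)\Bigr).
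\]

Consider a round $\tau$ of type $t$. For each $\varphi\in\Phi$ and each order $\prec$, create a \emph{bundle} of $N\Pr(\prec)$ edges with this order. It runs from the cell $\varphi$ of the even layer to the cell $\pi_g(\varphi)$ of the odd layer, where $g=g_\prec(\eps_\tau)$. Each cell receives $N$ ends of edges. Assign them to its vertices by a uniformly random bijection, independently for all cells.

A \emph{labeling} gives each of these edges a quadruple $(I,I',J,J')$, so that the empirical distribution on each bundle is the conditional distribution given its order. The number of labelings is
\[
 \exp\bigl(|\Phi|\,(N\,H(I,I',J,J'\mid{\prec})+O(\log N))\bigr).
\]
Fix a history and a labeling. In each cell, the states of the vertices and the states $I$ or $J$ on the ends of the edges have the same empirical distribution. The probability that the bijections match them in all cells is
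\[
 \exp\bigl(-|\Phi|\,(N\,H(I)+N\,H(J)+O(\log N))\bigr).
\]
When this happens, the labeling extends the history, and the new states have the required empirical distributions. Different labelings give different extensions. By averaging, some choice of the bijections multiplies the number of histories by at least
\[
 \exp\bigl(|\Phi|\,(N\,(\eta_t+H(Z))+O(\log N))\bigr).
\]
We fix such a choice and go on to the next round.

\emph{The pins.} Call an edge \emph{false} if it has a temporary endpoint, or if it lies in a bundle with $\pi_g(\varphi)\ne g\varphi$. There are $O((\delta+1/L)m)$ false edges. For each complete history, list the records of all edges, and the names of the coordinates deleted on all false edges. In a round of type $t$, the records have exactly the empirical distribution of $Z$, so there are at most $\exp(|\Phi|N\,H(Z))$ possibilities for them. For a false edge there are $2d+3$ possible names. Hence some list is shared by at least
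\[
 \exp\Bigl(\frac m2\Bigl(\eta-O\Bigl(\delta+\frac1L+\frac{\log N}{N}\Bigr)\Bigr)\Bigr)
\]
histories.

On an edge that is false or has a non-blank record in this list, all these histories delete the coordinate with the same name at the same endpoint. Replace the edge by the corresponding pin, and then discard the temporary vertices and their pins. The remaining edges respect the frames, so we have a flat schedule. The histories with the chosen list are plays of it. They remain distinct, since they can differ only in the initial states and on the edges that we kept. Apply Proposition~\ref{prop:flat}, let $N\to\infty$, and then let $\delta\to0$ and $L\to\infty$.
\end{proof}

\section{Bounds for the number of real realizations}\label{sec:bound}

In this section $d$ is large, and asymptotic notation refers to $d\to\infty$. We put $T=\lceil d^{1/3}\rceil$ and $s=2T+4$, and define a strategy. Its opening removes the special coordinates, and its remaining $D$ turns deal with the ordinary ones.

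Under $\mu_1$ the components $\X_1$ and $\X_2$ have probabilities $\frac35$ and $\frac25$. Under $\nu_1$ the two signs are equally likely. At every turn, the order $\prec$ is independent of $(I,J)$. It lists the \emph{priority pair} of that turn, if there is one, then the pairs $(1,1),\dots,(d-1,d-1)$ in uniformly random order, and then the other pairs in a fixed order. An ordinary index $i$ is \emph{common} if $x_i$ is alive in $I$ and $y_i$ is alive in $J$.

\begin{definition}[The opening]
For $t\le s$, the states $I\sim\mu_t$ and $J\sim\nu_t$ are independent. The rules below determine $I'$ and $J'$, and hence $\mu_{t+1}$ and $\nu_{t+1}$. A \emph{fair move} takes the first common index $i$ and deletes $x_i$ or $y_i$, with probability $\frac12$ each.
\begin{enumerate}
\item For $1\le t\le T$ the priority pair is $(0,0)$. If it is available, delete $x_0$ with probability $\frac38$ and $y_0$ with probability $\frac58$. Otherwise make a fair move.
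\item For $T<t\le2T$ the priority pair is $(d,d)$. If it is available, delete $\xi_d^\sigma$ with probability $\frac7{12}$ and $y_d$ with probability $\frac5{12}$, where $\sigma$ is the sign of $J$. Otherwise make a fair move.
\item At the next two turns, delete a special coordinate of $I$ if one is alive, and otherwise make a fair move. At the last two turns do the same for $J$.
\end{enumerate}
\end{definition}

Throughout the opening there are at least $d-1-2s\ge2$ common indices. So all fair moves are legal, and so are all moves in (1) and (2). After the opening no special coordinate is alive. By induction, all $\mu_t$ and $\nu_t$ are invariant under permutations of the ordinary indices.

\begin{lemma}\label{lem:opening}
We have $\sum_{t\le s}\eta_t\ge(s-4)\log2+\frac85\,h(\frac38)+\frac{12}5\,h(\frac7{12})-o(1)$.
\end{lemma}
\begin{proof}
During (1), let $\alpha$ and $\beta$ be the probabilities that $x_0$ and $y_0$ are alive, and put $\rho=\frac35$. During (2), let $\alpha$ be the expected number of alive special coordinates of $I$ other than $x_0$, let $\beta$ be the probability that $y_d$ is alive, and put $\rho=\frac75$. Each of the two phases begins with $\alpha=\rho$ and $\beta=1$.

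Let $w$ be the probability that the priority pair is available at a given turn. In (1) we have $w=\alpha\beta$. In (2) the process is symmetric under exchanging the two signs, so
\[
 w=\frac\beta2\sum_{\sigma=\pm}\Pr(\xi_d^\sigma\text{ is alive})\ge\frac{\alpha\beta}2 .
\]
The turn decreases $\alpha$ by $w\rho/(1+\rho)$ and $\beta$ by $w/(1+\rho)$. Hence the relation $\alpha=\rho\beta$ is preserved, and the values of $w$ during one phase add up to at most $1+\rho$. Moreover $\beta$ decreases by at least $3\beta^2/16$ at each turn, so $\beta=O(1/T)$ at the end of the phase.

For $t\le2T$ the record is blank and $I,J$ are independent. Therefore
\[
 \eta_t=H(I',J'\mid I,J,{\prec})=\log2-w\Bigl(\log2-h\Bigl(\frac{\rho}{1+\rho}\Bigr)\Bigr).
\]
Since $\frac85+\frac{12}5=4$, these turns contribute at least $(2T-4)\log2+\frac85h(\frac38)+\frac{12}5h(\frac7{12})$. Each of the four turns in (3) makes a fair move with probability $1-O(1/T)$. For these turns $H(Z)=O(\log d/T)$, and so $\eta_t\ge\log2-o(1)$.
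\end{proof}

Let states drawn from $\mu_{s+1}$ and $\nu_{s+1}$ have $k+1$ and $k'+1$ alive coordinates. Each turn of the opening deletes one coordinate from one of the two sides, so
\begin{equation}\label{eq:k}
 d-s\le k,k'\le d,\qquad \E k+\E k'=D .
\end{equation}

\begin{definition}[The remaining turns]
Starting from $I_{s+1}\sim\mu_{s+1}$, choose a uniformly random set of $k$ of the remaining $D$ turns. At each chosen turn delete a uniformly random alive coordinate. Let $I_t$ be the state before turn $t$, let $\mu_t$ be its distribution, and let $\kappa_t$ be the indicator that turn $t$ was chosen. Define $J_t$, $\nu_t$ and $\kappa'_t$ from $\nu_{s+1}$ in the same way.

By~\eqref{eq:k} we have $\Pr(\kappa_t=1)+\Pr(\kappa'_{\bar t}=1)=1$. So for each $t>s$ there is a random triple $(\kappa,I,J)$ such that
\[
 (I,\kappa)\sim(I_t,\kappa_t),\qquad (J,1-\kappa)\sim(J_{\bar t},\kappa'_{\bar t}),
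\]
and $I,J$ are conditionally independent given $\kappa$. There is no priority pair. We delete from $I$ if $\kappa=1$, and from $J$ if $\kappa=0$. The deleted coordinate is the one with the first common index. If there is no common index, it is a uniformly random alive coordinate.
\end{definition}

This construction is invariant under simultaneous permutations of the ordinary indices. Hence, given $I$ and $\kappa=1$, the deleted coordinate is uniform among the alive ones, and similarly for $J$. It follows that $I'\sim\mu_{t+1}$ and $J'\sim\nu_{\bar t+1}$, so we have defined a strategy. The next lemma is the reason for pairing early turns with late ones.

\begin{lemma}\label{lem:illegal}
The sum of $H(Z)$ over all turns $t>s$ is $o(1)$.
\end{lemma}
\begin{proof}
Let $p_t$ be the probability that the deletion at turn $t$ is not legal. Put $r=\min(t,\bar t)-s$, so that $r\le D/2$. Call the side with the earlier turn \emph{young}, and the other side \emph{old}. Let $a$ be the number of dead ordinary coordinates of the young side, and let $\ell$ be the number of alive coordinates of the old side. Given $\kappa$, the young state and $\ell$, the alive indices of the old side form a uniformly random $\ell$-subset of $\{1,\dots,d-1\}$. Set
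\[
 q=\frac{a+1}{d-1}\le\frac{s+r}{d-1}.
\]

If there are two common indices, the deletion is legal. So for $\ell\ge2$ it is illegal with conditional probability at most $\ell q^{\ell-1}$. If $\ell=1$, the young side deletes. This is legal unless the single old index is dead on the young side, or is its extreme alive index (the smallest on $\X$, the largest on $\Y$). That event has conditional probability $q$. If $q\le\frac34$, both bounds are at most $q\,\ell\,(3/4)^{\ell-2}=O\bigl(q\,(7/8)^{\ell}\bigr)$.

Now condition on $\kappa$, $k$ and $k'$. Then $a$ is at most $s$ plus the number of chosen turns among $r-1$ given turns, and $\ell$ is at least the number of chosen turns among $r-1$ given turns. By~\eqref{eq:k}, both numbers are hypergeometric with success probability between $0.4$ and $0.6$. The expectation of a convex function of a hypergeometric variable is at most that of the corresponding binomial variable~\cite[Theorem~4]{Hoe}. This gives $\E(7/8)^\ell\le0.95^{\,r-1}$. Since $r\le d$ and $s=o(d)$, it also gives $\Pr(q>\frac34)\le e^{-cd}$ for an absolute constant $c>0$. Therefore
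\[
 p_t\le e^{-cd}+O\Bigl(\frac{s+r}{d}\,0.95^{\,r}\Bigr),\qquad\text{and so}\qquad \sum_{t>s}p_t=O(s/d).
\]
Finally $H(Z)\le h(p_t)+p_t\log(2d+3)$. By concavity of $h$, the sum is $O(s\log d/d)$.
\end{proof}

\begin{lemma}\label{lem:rest}
We have $\sum_{t>s}\eta_t\ge D\log2-\log(\pi d)-o(1)$.
\end{lemma}
\begin{proof}
The triple $(\kappa,I,J)$ is determined by $(I,I',J,J')$ and is independent of $\prec$. By conditional independence,
\[
 \eta_t+H(Z)\ge H(\kappa,I,J)-H(I)-H(J)=H(\kappa\mid I)+H(\kappa\mid J)-H(\kappa).
\]
The right-hand side is at least $H(\kappa_t\mid I_t)+H(\kappa'_{\bar t}\mid J_{\bar t})-\log2$.

Given the past, the probability that $\kappa_t=1$ is the number of outstanding deletions divided by the number of remaining turns. This is a function of $I_t$, and also a function of $k,\kappa_{s+1},\dots,\kappa_{t-1}$. So the chain rule gives
\[
 \sum_{t>s}H(\kappa_t\mid I_t)=H(\kappa_{s+1},\dots,\kappa_{2d}\mid k)=\E\log\binom Dk,
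\]
and likewise for $k'$. By~\eqref{eq:k}, both $k$ and $k'$ differ from $D/2$ by at most $s/2=o(\sqrt d)$. Hence both binomial coefficients are $(1+o(1))\,2^D/\sqrt{\pi d}$, uniformly. Summing over $t$ and using Lemma~\ref{lem:illegal} proves the statement.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\gamma=\bigl(2^{21}\,3^6\,5^{-5}\,7^{-7}\bigr)^{1/10}=0.9492\ldots$. As $d\to\infty$,
\[
 \bigl(\gamma-o(1)\bigr)\frac{2^{d+1}}{\sqrt{\pi d}}\;\le\;\liminf_{n\to\infty}r_d(n)^{1/n}\;\le\;\limsup_{n\to\infty}c_d(n)^{1/n}\;\le\;\Bigl(1+O\Bigl(\frac{\log d}{d}\Bigr)\Bigr)\frac{2^{d+1}}{\sqrt{\pi d}} .
\]
\end{theorem}
\begin{proof}
We have $H(\mu_1)+H(\nu_1)=h(\frac35)+\log2$ and $s+D=2d$. By Lemmas~\ref{lem:opening} and~\ref{lem:rest}, the entropy of our strategy satisfies
\[
 \eta\ge\log\frac{4^{d+1}}{\pi d}+h\Bigl(\frac35\Bigr)+\frac85\,h\Bigl(\frac38\Bigr)+\frac{12}5\,h\Bigl(\frac7{12}\Bigr)-5\log2-o(1).
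\]
The four constant terms add up to
\[
 \frac15\log\Bigl(\frac{5^5}{3^3\,2^2}\cdot\frac{8^8}{3^3\,5^5}\cdot\frac{12^{12}}{7^7\,5^5}\cdot\frac1{2^{25}}\Bigr)=2\log\gamma .
\]
The lower bound now follows from Theorem~\ref{thm:entropy}. The upper bound is Proposition~\ref{prop:upper}.
\end{proof}

\begin{remark}
The factor $\gamma$ comes entirely from the special coordinates. The component $\X_2$ lacks $x_0$ and has both $x_+$ and $x_-$, so the two sides hold unequal numbers of coordinates that must be deleted against each other. This is why the coins in the opening are biased. We do not know whether the real growth rate is asymptotically smaller than the complex one, or whether $\gamma$ can be replaced by~$1$.
\end{remark}

\appendix
\section{Proof of the upper bound}\label{sec:upper}

The reduction to orientations below follows~\cite{BES}. For $2d$-regular graphs, the bound we need says that Pauling's estimate $\bigl(2^{-d}\binom{2d}{d}\bigr)^n$ for the number of Eulerian orientations, which is a lower bound by~\cite{Sch}, is asymptotically sharp. A solution of that problem is reported in~\cite[Appendix~E.3]{OPB}. We need irregular graphs as well, and give a complete argument. The letter $C$ denotes absolute constants, and $d\theta$ is the uniform probability measure on a torus.

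We use the following theorem of Sah, Sawhney, Stoner and Zhao~\cite{SSSZ}. Let $W$ be a nonnegative, symmetric, positive semidefinite kernel on a probability space, and put $\hom(G,W)=\int\prod_{uv\in E}W(\theta_u,\theta_v)$. Then every simple graph $G$ with degrees $d_v$ satisfies
\begin{equation}\label{eq:sssz}
 \hom(G,W)\le\prod_v\hom(K_{d_v+1},W)^{1/(d_v+1)},
\end{equation}
where $K_k$ is the complete graph on $k$ vertices. We apply this to the positive semidefinite kernel $W(\theta,\theta')=\frac14\bigl(3+\cos(\theta-\theta')\bigr)$ on the circle.

\begin{lemma}\label{lem:clique}
For all $k\ge2$ we have $\hom(K_k,W)\le Ck\,(2/(\pi k))^{k/2}$.
\end{lemma}
\begin{proof}
Put $S=\sum_{j=1}^k e^{i\theta_j}$. Since $W\le\exp\bigl(-\frac14(1-\cos(\theta-\theta'))\bigr)$, the integrand is at most $\exp\bigl((|S|^2-k^2)/8\bigr)$. Insert the identity $e^{|S|^2/8}=\frac2\pi\int_\C e^{-2|z|^2+\operatorname{Re}(\bar zS)}\,d^2z$ and pass to polar coordinates. This gives
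\[
 \hom(K_k,W)\le4\int_0^\infty r\,e^{-2(r-k/4)^2}\,b(r)^k\,dr,\qquad b(r)=\int e^{r(\cos\theta-1)}\,d\theta .
\]
We have $b(r)\le1$, and $b(r)\le(2\pi r)^{-1/2}e^{C/r}$ by Laplace's method. The range $r\le k/8$ contributes $O(k^2e^{-k^2/32})$, which is within the claimed bound. For $r\ge k/8$,
\[
 b(r)^k\le C\Bigl(\frac2{\pi k}\Bigr)^{k/2}\Bigl(\frac{k}{4r}\Bigr)^{k/2}\le C\Bigl(\frac2{\pi k}\Bigr)^{k/2}e^{4|r-k/4|},
\]
and the remaining integral is $O(k)$.
\end{proof}

\begin{proposition}\label{prop:upper}
For every $d\ge2$ we have $\limsup_{n\to\infty}c_d(n)^{1/n}\le d^{C/d}\,2^{d+1}/\sqrt{\pi d}$.
\end{proposition}
\begin{proof}
Let $G$ be minimally $d$-rigid with $n$ vertices. Its degrees satisfy $d_v\ge d$ and $\sum_v d_v=2dn-2K$. Cutting a general complex fiber of $f_G$ with $K$ general affine hyperplanes leaves a finite set of at least $c_d(G)$ points. Embed each factor $\C^d$ in a quadric of $\p^{d+1}_\C$ by $p\mapsto(1:p:\sum_i p_i^2)$. The edge equations become bilinear. By the multihomogeneous B\'ezout theorem, $c_d(G)$ is at most the coefficient of $\prod_v z_v^{d+1}$ in
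\[
 \prod_v(2z_v)\cdot\prod_{uv\in E}(z_u+z_v)\cdot\Bigl(\sum_v z_v\Bigr)^{K}.
\]
Hence
\begin{equation}\label{eq:bezout}
 c_d(G)\le 2^{(d+1)n}\,n^K\,P,
\end{equation}
where $P$ is the probability that a uniformly random orientation of $G$ has outdegrees $a_v$, for a suitable choice of integers $a_v\le d$ with $\sum_v(d-a_v)=K$.

Put $Q=\sum_v(2d/d_v-1)$. By convexity $Q\ge0$. We bound $P$ in two ways. First, Fourier inversion and the inequality $|\cos(\theta/2)|\le\frac14(3+\cos\theta)$ give
\[
 P\le\int\prod_{uv\in E}\Bigl|\cos\frac{\theta_u-\theta_v}2\Bigr|\,d\theta\le\hom(G,W).
\]
By~\eqref{eq:sssz}, Lemma~\ref{lem:clique} and $\log(2d/d_v)\le2d/d_v-1$, it follows that
\begin{equation}\label{eq:first}
 P\le\prod_v d^{C/d}\Bigl(\frac2{\pi d_v}\Bigr)^{1/2}\le\Bigl(\frac{d^{C/d}}{\sqrt{\pi d}}\Bigr)^ne^{Q/2}.
\end{equation}

Second, for all real numbers $t_v$, Markov's inequality gives
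\[
 P\le e^{-\sum_v t_v(a_v-d_v/2)}\prod_{uv\in E}\cosh\frac{t_u-t_v}2\le\exp\sum_v\Bigl(\frac{d_vt_v^2}4-t_v\Bigl(a_v-\frac{d_v}2\Bigr)\Bigr).
\]
The choice $t_v=(2a_v-d_v)/d_v$ yields $-\log P\ge\sum_v(a_v-d_v/2)^2/d_v$. Since $d_v\ge d$,
\[
 \frac{(a_v-d_v/2)^2}{d_v}\ge\frac{(d-d_v/2)^2}{d_v}-(d-a_v)=\frac d2\Bigl(\frac{2d}{d_v}-1\Bigr)+\frac{d_v-2d}4-(d-a_v).
\]
Summing over $v$, we obtain
\begin{equation}\label{eq:second}
 P\le e^{-dQ/2+3K/2}.
\end{equation}

Raise~\eqref{eq:first} to the power $1-1/d$ and~\eqref{eq:second} to the power $1/d$, and multiply. The terms in $Q$ contribute a factor of at most $1$, so
\[
 P\le e^{3K/(2d)}\Bigl(\frac{d^{C/d}}{\sqrt{\pi d}}\Bigr)^{n(1-1/d)} .
\]
Together with~\eqref{eq:bezout}, this proves the statement with a larger constant $C$.
\end{proof}

\end{document}
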